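\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dB}{\,d^\dagger\hat B}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fin}{\hfill$\diamond$\medskip}

\begin{document}

\title{Stationary Solutions of SPDEs and Infinite Horizon BDSDEs\\ by a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Zhang and Zhao that an
infinite horizon backward doubly stochastic differential equation (BDSDE) yields
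a perfect stationary solution of a possibly degenerate stochastic partial
differential equation (SPDE), whose drift and noise depend nonlinearly on the
solution and its gradient. We take as unknown the stationary random field at
time zero, and measure it against the resolvent measure of the underlying
diffusion. The linear problem is then solved by a formula, and one contraction
solves the nonlinear BDSDE and SPDE together. No existence or representation
theorem on a finite horizon is used, nor is the equivalence of norm principle.
\end{abstract}

\noindent\textbf{Keywords:} stationary solution, stochastic partial differential
equations, backward doubly stochastic differential equations, resolvent measure,
contraction.
\medskip

\noindent AMS subject classifications: 60H15, 60H10, 37H10.

\section{Introduction}

Let $v(t,v_0,\omega)$ be the state at time $t$ of a system started from $v_0$ and
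driven by a noise path $\omega$, and let $\theta_t$ be the shift of that path. A
random state $U$ is a stationary solution (Arnold \cite{ar}) if running the
system from $U$ has the same effect as shifting the noise:
\begin{equation}\label{stat}
v(t,U(\omega),\omega)=U(\theta_t\omega)\quad\text{for all }t\ge0,\ \text{a.s.}
\end{equation}
For $dv=-\lambda v\,dt+dB_t$ one can write down
$U=\int_{-\infty}^0\e^{\lambda s}dB_s$. Zhang and Zhao \cite{zz} proved that a
stationary solution exists, under Lipschitz and monotonicity conditions, for the
SPDE
\begin{equation}\label{spde}
dv=[\LL v+f(x,v,Dv)]\,dt+g(x,v,Dv)\,dB_t,\qquad x\in\R^d .
\end{equation}
Here $B$ is a two-sided cylindrical Brownian motion,
\[
D=\sigma^*\nabla,\qquad
\LL=\tfrac12\sum_{i,j}a_{ij}\partial_i\partial_j+b\cdot\nabla,\qquad a=\sigma\sigma^*,
\]
and $a$ may be degenerate. They obtained it from the solution of a BDSDE on an
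infinite horizon. The purpose of this paper is to prove their theorem by a much
shorter route.

BDSDEs were introduced by Pardoux and Peng \cite{pp}, who related them to
classical solutions of SPDEs. Bally and Matoussi \cite{bm} treated weak
solutions by means of the equivalence of norm principle for stochastic flows
(see also Barles and Lesigne \cite{bl}). The proof in \cite{zz} builds on these
theories. It solves finite horizon BDSDEs with finitely many noises, lets the
number of noises grow, identifies the SPDE by mollifying the data, and lets the
horizon grow. Stationarity is then deduced from uniqueness. The extensions in
\cite{zz2}, \cite{lz} and \cite{zz3} also pass through finite horizons, and we
know of no earlier proof which avoids this.

We look instead for one random field $u(\omega,x)$ whose shifts solve the
equation, so that stationarity holds by construction. There are three steps.
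\begin{enumerate}
\item If the shifts of a field are evaluated along the diffusion generated by
$\LL$, the discounted BDSDE norm of the resulting process is \emph{equal} to the
norm of the field in $L^2(\PP\otimes m)$, where $m$ is a resolvent measure.
\item For a dense set of data in this space, the linear SPDE is solved by an
Ornstein--Uhlenbeck type integral. The ordinary It\^o formula shows that this
integral also solves the linear BDSDE. Both equations survive limits, so a
single contraction gives both nonlinear equations, with $Z$ already identified
as $Du$.
\item One scalar $L^p$ estimate gives uniqueness for the BDSDE, its moment
bound, and continuity in time.
\end{enumerate}

Several ingredients have earlier sources. Mohammed, Zhang and Zhao \cite{mzz}
described stationary solutions by integral equations on a half-line. Denis and
Stoica \cite{ds} and Matoussi and Stoica \cite{ms} start from mild solutions and
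derive the doubly stochastic representation from them, for symmetric operators
on a finite horizon; this is the closest precedent for the second step. Choosing
a reference measure to suit a given Markov semigroup is a familiar device of
potential theory, see R\"ockner and Trutnau \cite{rt}. For $g=0$, Gobet, Richou
and Shardul \cite{grs} use a fixed point problem for a pair of functions in
numerical work on infinite horizon equations. The $L^p$ estimate by truncation
and its use with Kolmogorov's criterion follow \cite{pp} and \cite{zz}, and the
choice of a perfect version is an elementary case of perfection \cite{as}. Our
contribution is to combine these ideas on a space of stationary fields, which
makes the finite horizon theory unnecessary.

In Section 2 we state the results, which contain Theorems 2.10--2.13 of
\cite{zz}. The intermediate theorems in Sections 3--5 of \cite{zz}, which have
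their own hypotheses, are neither used nor reproved. Section 3 gives the scalar
estimates, Section 4 the linear problem and Section 5 the contraction. In
Section 6 we prove continuity, and check that the initial value determines the
solution, as the notation in (\ref{stat}) presupposes. Beyond textbook
stochastic calculus we quote only the two-sided It\^o formula, basic regularity
of SDEs in the starting point, and Friedrichs' commutator lemma. Each is stated
where it is used.

\section{Stationary fields and stationary solutions of SPDEs}

After choosing an orthonormal basis, $B$ is a sequence of independent two-sided
Brownian motions and $g$ takes values in $\ell^2$. We realize $B$ on its
canonical space $\Omega$, with $(\theta_t\omega)(s)=\omega(t+s)-\omega(t)$. An
independent Brownian motion $W$ in $\R^d$ is carried by a second factor, and
$\PP$, $E$ refer to the product. Put $\hat B_s=B_{-s}$, so that the backward
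It\^o integral is
\begin{equation}\label{rev}
\int_s^Th_r\dB_r=-\int_{-T}^{-s}h_{-r}\,dB_r .
\end{equation}
Let $\FF^{\hat B}_{s,\infty}=\sigma(\hat B_r-\hat B_s:r\ge s)$, and let $\FF_s$ be
the completion of $\FF^W_s\vee\FF^{\hat B}_{s,\infty}$. When integrating against
one noise we put the other into the initial $\sigma$-field. Integrals depending
on parameters are taken in jointly measurable versions. The symbol $|\cdot|$
denotes the Euclidean, $\ell^2$ or Hilbert--Schmidt norm, $(\cdot,\cdot)$ is the
pairing with respect to $dx$, and $c$ is a generic constant.

Fix $K>0$ and $p>2$. Let $\rho(x)=(1+|x|)^q$, $\nu(dx)=\rho^{-1}(x)dx$ and
$L^r_\rho=L^r(\nu)$. Let
\[
X^{t,x}_s=x+\int_t^sb(X^{t,x}_r)\,dr+\int_t^s\sigma(X_r^{t,x})\,dW_r\quad(s\ge t),
\qquad X_s^{t,x}=x\quad(s<t).
\]
With $\Theta_r=(X_r^{t,x},Y_r^{t,x},Z_r^{t,x})$, the infinite horizon BDSDE is
\begin{equation}\label{bdsde}
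\e^{-Ks}Y_s^{t,x}=\int_s^\infty\e^{-Kr}
\Big\{[f(\Theta_r)+KY_r^{t,x}]\,dr-g(\Theta_r)\dB_r-Z_r^{t,x}\,dW_r\Big\},
\qquad s\ge0 .
\end{equation}

\begin{defi}\label{d1}
For a separable Hilbert space $\mathbb S$, let $M^{2,-K}(\mathbb S)$ be the space
of measurable $\mathbb S$-valued processes $h$, with $h_s$ measurable for $\FF_s$,
such that $E\int_0^\infty\e^{-Ks}\|h_s\|_{\mathbb S}^2ds<\infty$. The space
$S^{2,-K}(\mathbb S)$ is defined likewise, with continuous paths and
$E\sup_s\e^{-Ks}\|h_s\|_{\mathbb S}^2<\infty$. A solution of Eq.~(\ref{bdsde}) is
a pair $Y^{t,\cdot}\in(S^{2,-K}\cap M^{2,-K})(L^2_\rho)$,
$Z^{t,\cdot}\in M^{2,-K}((L^2_\rho)^d)$ which satisfies it a.s.\ when tested in
$x$ against any function in $C_c(\R^d)$.
\end{defi}

The backward SPDE associated with it is
\begin{equation}\label{bspde}
w_s=w_T+\int_s^T[\LL w_r+f(\cdot,w_r,Dw_r)]\,dr-\int_s^Tg(\cdot,w_r,Dw_r)\dB_r .
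\end{equation}

\begin{defi}\label{d2}
A process $w$, with $w_s$ measurable for $\FF_s$, is a weak solution of
Eq.~(\ref{bspde}) on $[0,T]$ if $w$ and its distributional derivative $Dw$ belong
to $L^2(ds\otimes\PP\otimes\nu)$ and, for all $s\le T$ and
$\Psi\in C_c^{1,\infty}([0,T]\times\R^d)$, a.s.
\begin{equation}\label{weak}
(w_s,\Psi_s)=(w_T,\Psi_T)+\int_s^T\big[(w_r,(\LL^*-\partial_r)\Psi_r)+(F_r,\Psi_r)\big]dr
-\int_s^T(G_r,\Psi_r)\dB_r,
\end{equation}
where $F=f(\cdot,w,Dw)$ and $G=g(\cdot,w,Dw)$.
\end{defi}

By (\ref{rev}), $v$ is a weak solution of Eq.~(\ref{spde}) exactly when, for every
$T$, $v(T-\cdot)$ is a weak solution of Eq.~(\ref{bspde}) with the noise
$B_{T-s}-B_T$ in place of $\hat B_s$. Integration by parts turns (\ref{weak}) into
Definition 2.8 of \cite{zz}, apart from a misprinted sign there in the two terms
coming from $\LL$.

We assume the following, for all values of the arguments.
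\begin{description}
\item[(A.1).] There are constants $M_0,C,\gamma\ge0$ and $0\le\alpha<\frac12$ such that
\begin{align*}
|f(x,y,z)-f(x',y',z')|^2&\le M_0|x-x'|^2+C|y-y'|^2+C|z-z'|^2,\\
|g(x,y,z)-g(x',y',z')|^2&\le M_0|x-x'|^2+\gamma|y-y'|^2+\alpha|z-z'|^2 .
\end{align*}
\item[(A.2).] $\int|x|^p\nu(dx)<\infty$, that is, $q>d+p$.
\item[(A.3).] $b\in C^2$ and $\sigma\in C^3$ have bounded derivatives of orders
$1,2$ and $1,2,3$ respectively, and a Lipschitz constant $L$ with
$K>pL+\frac12p(p-1)L^2$.
\item[(A.4).] $(y-y')(f(x,y,z)-f(x,y',z))\le-\mu|y-y'|^2$, where
$2\mu>K+2C+(p-1)\gamma$.
\end{description}
Throughout, $\lambda=\sqrt C$. By (A.1) and (A.4), $\lambda\ge\mu>K/2$.

\begin{rmk}\rm
The hypotheses of \cite{zz} imply these. The Lipschitz and monotonicity
conditions are stated there after integration against $\nu$. Inserting constant
functions gives the pointwise forms above, with $\gamma=\sum_jC_j$ and
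$\alpha=\sum_j\alpha_j$. The inequality $2\mu>pK+pC+\frac12p(p-1)\gamma$ required
there is stronger than ours.

Condition (A.2) is the standing property of the weight in Section 2 of \cite{zz}.
It is inferred there from $p<q-1$, which suffices only if $d=1$; the range
$q>d+p$ is the one used later in \cite{lz}. The condition cannot simply be
omitted. Take $q=d=4$, $b=\sigma=g=0$ and $f=-\mu y+h(x)$, with
$h=(\log(\e+|x|))^{-1/2}$ and $K\ll\mu\ll1$. All other hypotheses of \cite{zz}
hold, but the only candidate $Y=h/\mu$ is not in $L^2_\rho$.
\end{rmk}

By a \emph{field} we mean an
$\FF^{\hat B}_{0,\infty}\otimes\mathscr B(\R^d)$-measurable function
$\xi(\omega,x)$. It generates the stationary process
\[
\xi_s(x)=\xi(\theta_{-s}\omega,x),\qquad s\in\R,
\]
and $\xi_s$ depends only on the increments of $\hat B$ after time $s$. The next
two theorems are proved in Sections 5 and 6.

\begin{thm}\label{t1}
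Under Conditions {\rm(A.1)--(A.4)}, Eq.~(\ref{bdsde}) has a unique solution for
every $t\ge0$, and
\[
E\int\sup_{s\ge0}\e^{-Ks}|Y^{t,x}_s|^p\,\nu(dx)<\infty .
\]
There is a field $u$ such that $Y_t^{t,\cdot}=u_t$ a.s.\ for every $t\ge0$.
\end{thm}

\begin{thm}\label{t2}
Under Conditions {\rm(A.1)--(A.4)}, the process $(u_s)_{s\in\R}$ has a
modification which is continuous in $L^p_\rho$, hence in $L^2_\rho$. On every
interval $[0,T]$ it is a weak solution of Eq.~(\ref{bspde}), and the only one with
terminal value $u_T$.
\end{thm}

The main theorem follows from them.

\begin{thm}\label{main}
Under Conditions {\rm(A.1)--(A.4)}, there is a measurable $U:\Omega\to L^p_\rho$
with the following properties.
\begin{enumerate}
\item[\rm(i)] $U(\theta_{-t}\omega)$ is an a.s.\ continuous version of
$Y^{t,\cdot}_t$, and a weak solution of Eq.~(\ref{bspde}).
\item[\rm(ii)] For every $T$, the process $v(t,\omega)=U(\theta_t\omega)$,
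$0\le t\le T$, is an a.s.\ continuous version of $Y^{T-t,\cdot}_{T-t}$, where
Eq.~(\ref{bdsde}) is driven by $B_{T-s}-B_T$.
\item[\rm(iii)] $v$ is the unique weak solution of Eq.~(\ref{spde}) with initial
value $U$. It is a perfect stationary solution: (\ref{stat}) holds, and
$v(t,\theta_r\omega)=v(t+r,\omega)$ for all $t,r,\omega$.
\end{enumerate}
\end{thm}

\noindent\emph{Proof}. Let $\tilde u$ be the continuous modification of $(u_s)$.
Put $U=\lim_nn\int_0^{1/n}u_s\,ds$ where this limit exists in $L^p_\rho$, and
$U=0$ elsewhere. By Fubini's theorem, almost every $\omega$ satisfies
$u_s(\omega)=\tilde u(s,\omega)$ for a.e.\ $s$. For such $\omega$ and all $t\in\R$,
\[
U(\theta_{-t}\omega)=\lim_nn\int_t^{t+1/n}\tilde u(s,\omega)\,ds=\tilde u(t,\omega).
\]
This proves (i). Since $B_{T-s}-B_T=\hat B_s(\theta_T\omega)$, passing to this
noise amounts to replacing $\omega$ by $\theta_T\omega$. That turns
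$U(\theta_{-s}\omega)$ into $v(T-s,\omega)$. So (i) gives (ii), and Theorem
\ref{t2} shows that $v$ is the unique weak solution starting from $U$. The
identities in (iii) now hold by the definition of $v$. \fin

\section{Estimates for scalar BDSDEs on infinite horizon}

Let $\II$ be the linear space of
$(Y,Z,F,G)\in M^{2,-K}(\R\times\R^d\times\R\times\ell^2)$ such that a continuous
version of $Y$ satisfies
\begin{equation}\label{scalar}
Y_s=Y_T+\int_s^TF_r\,dr-\int_s^TG_r\dB_r-\int_s^TZ_r\,dW_r,\qquad0\le s\le T<\infty .
\end{equation}
We always use this version. It is $\FF_s$-measurable at every $s$, by right
continuity of the filtration of $W$.

The two-sided It\^o formula \cite[Lemma 1.3]{pp} states that (\ref{scalar})
implies, for $\phi\in C^2(\R)$,
\[
\phi(Y_s)=\phi(Y_T)+\int_s^T\big[\phi'(Y)F+\tfrac12\phi''(Y)(|G|^2-|Z|^2)\big]dr
-\int_s^T\phi'(Y)(G\dB+Z\,dW).
\]
We need it only for bounded $\phi''$. In \cite{pp} the noise $\hat B$ is finite
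dimensional and stops at $T$. For our case, freeze the increments after $T$,
condition (\ref{scalar}) on $W$ and the first $n$ components of $\hat B$, and let
$n\to\infty$. The conditioned processes converge in $L^2$, so every term of the
formula converges.

\begin{lem}\label{l1}
Let $(Y,Z,F,G)\in\II$. Then $\e^{-Ks}Y_s^2\to0$ a.s.\ as $s\to\infty$, and
\begin{equation}\label{doob}
E\sup_{s\ge0}\e^{-Ks}Y_s^2\le cE\int_0^\infty\e^{-Kr}(Y^2+|Z|^2+F^2+|G|^2)\,dr .
\end{equation}
In particular $\II$ is closed in $M^{2,-K}$. If $\phi\in C^2$,
$\phi(0)=\phi'(0)=0$ and $\phi''$ is bounded, then
\begin{equation}\label{ito}
\e^{-Ks}\phi(Y_s)=\int_s^\infty\e^{-Kr}R_r\,dr-\int_s^\infty\e^{-Kr}\phi'(Y)(G\dB+Z\,dW),
\end{equation}
where $R=K\phi(Y)+\phi'(Y)F+\frac12\phi''(Y)(|G|^2-|Z|^2)$ and the stochastic
integrals have mean zero.
\end{lem}

\noindent\emph{Proof}. On $[n,n+1]$, $|Y|$ is at most its average plus its
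oscillation. So (\ref{scalar}) and Doob's inequality give
$E\sup_{[n,n+1]}Y^2\le cE\int_n^{n+1}(Y^2+|Z|^2+F^2+|G|^2)dr$. Multiplying by
$\e^{-Kn}$ and summing proves the first assertions. Next apply the It\^o formula
and the product rule to $\e^{-Ks}\phi(Y_s)$, and let $T\to\infty$. Since
$|\phi'(y)|\le c|y|$, (\ref{doob}) and the Cauchy--Schwarz inequality show that
the quadratic variations have integrable square roots. Hence the stochastic
integrals converge and have mean zero. \fin

\begin{rmk}\label{pointwise}\rm
Let $(Y^{t,\cdot},Z^{t,\cdot})$ belong to the spaces of Definition \ref{d1}. The
processes $f(\Theta)$ and $g(\Theta)$ are then square integrable for
$\e^{-Ks}ds\otimes\PP\otimes\nu$, by (A.1), (A.2) and (\ref{mom}) below. By the
ordinary and stochastic Fubini theorems, the tested form of (\ref{bdsde}) is
equivalent to (\ref{bdsde}) for a.e.\ $x$. By the product rule and Lemma
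\ref{l1}, this is equivalent to $(Y^{t,x},Z^{t,x},f(\Theta),g(\Theta))\in\II$ for
a.e.\ $x$.
\end{rmk}

\begin{lem}\label{l2}
Let $(Y,Z,F,G)\in\II$, and suppose that for some process $h\ge0$,
\begin{equation}\label{hyp}
YF\le-\mu Y^2+|Y|(\lambda|Z|+h),\qquad|G|\le(\gamma Y^2+\alpha|Z|^2)^{1/2}+h .
\end{equation}
Then $E\sup_s\e^{-Ks}|Y_s|^p\le cH$, where $H=E\int_0^\infty\e^{-Kr}h_r^p\,dr$.
If $h=0$, then also $Z=0$.
\end{lem}

\noindent\emph{Proof}. Assume $H<\infty$. Use (\ref{ito}) with
$\phi''(y)=(|y|\wedge n)^{p-2}$; no constant below depends on $n$. Put
$A=y\phi'(y)$. Integrating $\tau^{p-2}\phi''(y)\le\phi''(\tau y)\le\phi''(y)$ over
$\tau\in[0,1]$ gives the first of the following relations, and the others follow
from it:
\[
A\le y^2\phi''\le(p-1)A,\qquad2\phi\le A\le p\phi,\qquad(\phi')^2\le A\phi'' .
\]
Thus, at $y=Y$, we have $\lambda|\phi'||Z|\le CA+\frac14\phi''|Z|^2$. Also
$|\phi'|h+\phi''h^2\le\varepsilon A+c_\varepsilon h^p$ for any $\varepsilon>0$, as
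one sees by separating the case where $h/|Y|$ is small. Therefore (\ref{hyp})
gives
\[
R\le-\Big(\mu-\frac K2-C-(1+\varepsilon)\frac{p-1}2\gamma-\varepsilon\Big)A
-\Big(\frac14-(1+\varepsilon)\frac\alpha2\Big)\phi''|Z|^2+c_\varepsilon h^p .
\]
Both brackets are positive for small $\varepsilon$. The quantity
$Q=\phi''(Y)(|Z|^2+|G|^2)$ is at most $c(A+\phi''|Z|^2+h^p)$, so
$R\le-\delta Q+ch^p$ for some $\delta>0$.

Taking expectations in (\ref{ito}) at $s=0$ yields
$E\int_0^\infty\e^{-Kr}Q\,dr\le cH$. Let $S=\sup_s\e^{-Ks}\phi(Y_s)$, which is
integrable by (\ref{doob}). The quadratic variations in (\ref{ito}) are at most
$pS\int_0^\infty\e^{-Kr}Q\,dr$. The Burkholder--Davis--Gundy (B-D-G) inequality
gives $ES\le cH+c(ES)^{1/2}H^{1/2}$, so $ES\le cH$. Now let $n\to\infty$.

If $h=0$, then $Y=0$. So $|G|^2\le\alpha|Z|^2$, while (\ref{ito}) with $\phi=y^2$
gives $E\int_0^\infty\e^{-Kr}(|G|^2-|Z|^2)dr=0$. Hence $Z=0$. \fin

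By (A.1) and (A.4), a quadruple $(Y,Z,f(X,Y,Z),g(X,Y,Z))$ satisfies (\ref{hyp})
with $h=c(1+|X|)$. The difference of two such quadruples, with forward processes
$X$ and $X'$, satisfies it with $h=\sqrt{M_0}\,|X-X'|$.

\section{Stationary solutions of linear SPDEs and the corresponding BDSDEs}

Write $X^x=X^{0,x}$ and $P_s\varphi(x)=E\varphi(X^x_s)$. We use two classical
facts, valid under (A.3).
\begin{description}
\item[(F.1).] The map $x\mapsto X_s^x$ is a.s.\ a $C^1$ diffeomorphism of $\R^d$.
All moments of $\nabla X^x_s$ and of $(1+|x|)/(1+|X_s^x|)$ are bounded uniformly
in $x\in\R^d$ and $s\le1$ (\cite[Sections 4.5--4.6]{ku}).
\item[(F.2).] For $\varphi\in C_c^\infty$, the function $P_s\varphi(x)$ is of class
$C^{1,2}$ and $\partial_sP_s\varphi=\LL P_s\varphi$ (\cite[Chapter 5]{fr}).
\end{description}
Define the resolvent measure $m$ by
\[
\int\varphi\,dm=\int_0^\infty\e^{-Ks}\int P_s\varphi\,d\nu\,ds .
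\]
Let $\HH$ be the space of fields, scalar or vector valued, with
$\|\xi\|^2=E\int|\xi|^2dm<\infty$, and let $\langle\cdot,\cdot\rangle$ be its inner
product. Since $X$ is independent of $B$ and the shifts preserve $\PP$,
\begin{equation}\label{iso}
\|\xi\|^2=\int E\int_0^\infty\e^{-Ks}|\xi_s(X^x_s)|^2\,ds\,\nu(dx).
\end{equation}

\begin{lem}\label{l3}
For some $K_0<K$,
\begin{equation}\label{mom}
E|X^x_s-X^y_s|^p\le\e^{K_0s}|x-y|^p,\qquad E(1+|X_s^x|)^p\le c\,\e^{K_0s}(1+|x|)^p .
\end{equation}
In particular $\int(1+|x|)^pdm<\infty$. Moreover $\nu P_s\ll dx\ll m$ for every
$s\ge0$, and
\begin{equation}\label{emb}
\Big(\int|\varphi|\,d\nu\Big)^2\le c\int\varphi^2\,dm\quad\text{for all Borel }\varphi .
\end{equation}
\end{lem}

\noindent\emph{Proof}. Choose $L'>L$ with $K_0=pL'+\frac12p(p-1)L'^2<K$. For large
$n$ we have $|b(x)|,|\sigma(x)|\le L'(n+|x|^2)^{1/2}$. It\^o's formula for
$|X^x-X^y|^p$ and $(n+|X^x|^2)^{p/2}$, with Gronwall's lemma, gives (\ref{mom}).
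Diffeomorphisms preserve null sets, so $\nu P_s\ll dx$. For $s\le1$, a change of
variables, the Cauchy--Schwarz inequality and (F.1) give
\[
\int|\varphi|\,d\nu
=E\int|\varphi(X^x_s)|\,|\det\nabla X_s^x|\,\frac{\rho(x)}{\rho(X^x_s)}\,\nu(dx)
\le c\Big(\int P_s(\varphi^2)\,d\nu\Big)^{1/2}.
\]
Square and integrate over $s\in[0,1]$. This gives (\ref{emb}), and hence
$dx\ll m$. \fin

\begin{prop}\label{lin}
There is a bounded linear map $\mathcal R:(F,G)\mapsto(u,z)$, from the
$\R\times\ell^2$-valued to the $\R\times\R^d$-valued fields in $\HH$, with the
following properties.
\begin{enumerate}
\item[\rm(a)] For a.e.\ $x$, the process $(u,z,F-\lambda u,G)_s(X_s^x)$ belongs to
$\II$. For every $s\ge0$, the continuous version $Y^x$ of its first component
satisfies $Y_s^x=u_s(X^x_s)$, $\PP\otimes\nu$-a.e.
\item[\rm(b)] $z=Du$, and $(u_s)$ satisfies (\ref{weak}) with the data
$(F_s-\lambda u_s,G_s)$, for every $T$.
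\item[\rm(c)] $(2\lambda-K)\|u\|^2+\|z\|^2\le2\langle u,F\rangle+\|G\|^2$.
\end{enumerate}
\end{prop}

\noindent\emph{Proof}. Step 1: product data. Let $F=\xi\varphi(x)$ and
$G=\eta\varphi(x)$, where $\varphi\in C_c^\infty$ and $\xi,\eta$ are square
integrable fields not depending on $x$. Put
\[
dN_r=\xi_r\,dr-\eta_r\dB_r,\qquad
k_r=\e^{-\lambda r}P_r\varphi\quad(r\ge0),\qquad k_r=0\quad(r<0).
\]
By (\ref{mom}), $|k_r|+|\nabla k_r|\le c\,\e^{-\delta r}$ with
$\delta=\lambda-K_0/p>0$. For deterministic $h$,
\begin{equation}\label{N}
E\Big|\int_0^\infty h(r)\,dN_r\Big|^2\le c\int_0^\infty\e^{\delta r}|h(r)|^2\,dr .
\end{equation}
We may therefore define
\[
u(x)=\int_0^\infty k_r(x)\,dN_r,\qquad z(x)=\int_0^\infty Dk_r(x)\,dN_r .
\]
Their second moments are at most $c(1+|x|)^2$, so $u,z\in\HH$. The stochastic
Fubini theorem gives $z=Du$. Shifting gives $u_\tau=\int_s^\infty k_{r-\tau}\,dN_r$
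and $z_\tau=\int_s^\infty Dk_{r-\tau}\,dN_r$ whenever $\tau\ge s$.

Fix $s\le T$ and $r\ge s$. By (F.2), $\partial_rk=(\LL-\lambda)k$ for positive
times. On the interval $s\le\tau\le r\wedge T$, apply the ordinary It\^o formula
to $k_{r-\tau}(X^x_\tau)$, and differentiate $(k_{r-\tau},\Psi_\tau)$. This gives
\begin{align*}
k_{r-s}(X^x_s)&=k_{r-T}(X^x_T)+1_{\{r<T\}}\varphi(X^x_r)
-\lambda\int_s^Tk_{r-\tau}(X^x_\tau)\,d\tau-\int_s^TDk_{r-\tau}(X^x_\tau)\,dW_\tau,\\
(k_{r-s},\Psi_s)&=(k_{r-T},\Psi_T)+1_{\{r<T\}}(\varphi,\Psi_r)
+\int_s^T\big(k_{r-\tau},(\LL^*-\partial_\tau-\lambda)\Psi_\tau\big)\,d\tau .
\end{align*}
Integrate both lines against $dN_r$ over $[s,\infty)$, and interchange the
integrals. The first line becomes (a), and the second becomes (b).

Here $X^x_\tau$ may be substituted for $x$ in the integrals against $N$, because
$W$ is independent of $B$. To justify interchanging $dN_r$ and $dW_\tau$, consider
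integrands $\Gamma(r,\tau)$ which are $\FF^W_\tau$-measurable. The two iterated
integrals agree if $\Gamma=h(r)\Gamma'(\tau)$ with $h$ deterministic. By (\ref{N})
and independence, both have second moment at most
$cE\iint\e^{\delta r}|\Gamma|^2dr\,d\tau$. By density they agree whenever this is
finite, as it is for $\Gamma=Dk_{r-\tau}(X^x_\tau)$.

Step 2: the energy inequality. Properties (a) and (b) are linear, so they hold
for finite sums of product data. Given (a), use (\ref{ito}) with $\phi=y^2$ and
$s=0$, take expectations and integrate against $\nu$. By (\ref{iso}),
\[
0\le K\|u\|^2+2\langle u,F-\lambda u\rangle+\|G\|^2-\|z\|^2,
\]
which is (c). As $2\lambda>K$, this shows that $\mathcal R$ is well defined and
bounded on these sums. They are dense because $m$ is finite, so $\mathcal R$
extends by continuity, and (c) persists.

Step 3: general data. Let sums $(F^n,G^n)$ converge to $(F,G)$ in $\HH$. By
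(\ref{iso}) and Lemma \ref{l1}, the corresponding quadruples converge in
$L^2(\nu;\II)$, and $Y^{n,x}_s\to Y^x_s$ in $L^2(\PP\otimes\nu)$ for every $s$.
Along a subsequence $u^n\to u$ a.e.\ for $\PP\otimes m$. Since $\nu P_s\ll m$, we
get $u^n_s(X^x_s)\to u_s(X^x_s)$ a.e. This proves (a). By (\ref{emb}),
$E|(\zeta,\psi)|^2\le c\sup|\rho\psi|^2\,\|\zeta\|^2$ for $\zeta\in\HH$ and
$\psi\in C_c$. So every term of (\ref{weak}), and of the tested identity $z=Du$,
converges in $L^2(\PP)$. This proves (b). \fin

\section{The nonlinear infinite horizon BDSDE}

\noindent\emph{Proof of Theorem \ref{t1}}. \underline{Uniqueness}. By Remark
\ref{pointwise}, for a.e.\ $x$ we can apply Lemma \ref{l2} with $h=0$ to the
difference of two solutions.

\underline{Existence}. Step 1: the contraction. As $f,g$ grow at most linearly and
$m$ has a second moment, the map
\[
(u',z')\longmapsto(u,z)=\mathcal R\big(f(\cdot,u',z')+\lambda u',\ g(\cdot,u',z')\big)
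\]
is defined on $\HH$. By (A.1) and (A.4), the difference quotients of
$y\mapsto f(x,y,z)+\lambda y$ lie in $[0,\lambda-\mu]$. Denote by bars the
differences of two inputs and of their images. Proposition \ref{lin}(c) gives
\[
(2\lambda-K)\|\bar u\|^2+\|\bar z\|^2
\le2\|\bar u\|\big((\lambda-\mu)\|\bar u'\|+\lambda\|\bar z'\|\big)
+\gamma\|\bar u'\|^2+\alpha\|\bar z'\|^2 .
\]
Using $2\|\bar u\|\|\bar u'\|\le\|\bar u\|^2+\|\bar u'\|^2$ and
$2\lambda\|\bar u\|\|\bar z'\|\le2C\|\bar u\|^2+\frac12\|\bar z'\|^2$, we obtain
\[
\kappa\|\bar u\|^2+\|\bar z\|^2\le\kappa'\|\bar u'\|^2+(\tfrac12+\alpha)\|\bar z'\|^2,
\qquad\kappa=\lambda+\mu-K-2C,\quad\kappa'=\lambda-\mu+\gamma .
\]
Here $0\le\kappa'<\kappa$ by (A.4), and $\frac12+\alpha<1$. So the map is a
contraction for the norm $(\kappa\|u\|^2+\|z\|^2)^{1/2}$.

Let $(u,z)$ be its fixed point. Then $F-\lambda u=f(\cdot,u,z)$ and
$G=g(\cdot,u,z)$ in Proposition \ref{lin}. Thus $z=Du$, the process $(u_s)$
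satisfies (\ref{weak}) with the nonlinear data, and for a.e.\ $x$ the pair
$(Y^x_s,Z^x_s)=(u_s,z_s)(X^x_s)$ solves (\ref{bdsde}) with $t=0$.

Step 2: arbitrary $t$. Shifting both noises by $t$ shows that
\[
(Y_s^{t,x},Z_s^{t,x})=(u_s,z_s)(X_s^{t,x}),\qquad s\ge t,
\]
solves the equation on $[t,\infty)$, with $Y^{t,\cdot}_t=u_t$. On $[0,t)$, where
$X^{t,x}=x$, take $Z^{t,x}=0$ and let $Y^{t,x}$ solve
\[
Y_s=u_t(x)+\int_s^tf(x,Y_r,0)\,dr-\int_s^tg(x,Y_r,0)\dB_r .
\]
By (\ref{rev}) this is an ordinary SDE with Lipschitz coefficients. For a.e.\ $x$
we now have $(Y^{t,x},Z^{t,x},f(\Theta),g(\Theta))\in\II$. Lemma \ref{l2} with
$h=c(1+|X^{t,x}|)$ and (\ref{mom}) give
\begin{equation}\label{pm}
E\sup_{s\ge0}\e^{-Ks}|Y_s^{t,x}|^p\le c(1+|x|)^p .
\end{equation}
Integration against $\nu$ gives the stated moment bound. Since $p>2$, it follows
that $Y^{t,\cdot}\in(S^{2,-K}\cap M^{2,-K})(L^2_\rho)$, the paths being continuous
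by dominated convergence. Also $Z^{t,\cdot}\in M^{2,-K}((L^2_\rho)^d)$ by
(\ref{iso}). Remark \ref{pointwise} completes the proof. \fin

\section{Continuity and uniqueness of the weak solution of the SPDE}

\noindent\emph{Proof of Theorem \ref{t2}}. \underline{Integrability}. Apply Lemma
\ref{l2} to $Y^x-Y^y$, with $h=\sqrt{M_0}\,|X^x-X^y|$. By (\ref{mom}), for $x,y$
outside a null set,
\begin{equation}\label{lip}
E|u(x)-u(y)|^p\le c|x-y|^p .
\end{equation}
The difference quotients of $u$ therefore lie in
$\{\zeta\in L^p(\PP\otimes\nu):E|\zeta(x)|^p\le c\text{ for a.e.\ }x\}$. This set
is bounded, closed and convex, hence weakly compact. So it contains the
distributional derivatives $\partial_iu$. Together with $z=\sigma^*\nabla u$ and
(\ref{pm}), this gives
\begin{equation}\label{uz}
E\big(|u(x)|^p+|z(x)|^p\big)\le c(1+|x|)^p\quad\text{for a.e.\ }x .
\end{equation}
In particular $u,Du\in L^2(\PP\otimes\nu)$. As (\ref{weak}) is already known,
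$(u_s)$ is a weak solution.

\underline{Continuity}. Since $X$ is independent of $B$ and $\nu P_s\ll dx$, we
may use (\ref{lip}) and (\ref{uz}) at the point $X^x_s$. By (\ref{uz}) and
(\ref{mom}), $(X^x_r,Y^x_r,Z^x_r)$ is bounded in $L^p(\PP\otimes\nu)$ for
$r\le1$. The equations for $X$ and $Y$ and the B-D-G inequality then give
\[
E\int\big(|X^x_s-x|^p+|Y^x_s-Y^x_0|^p\big)\nu(dx)\le cs^{p/2},\qquad0\le s\le1 .
\]
Write $u_s(x)-u_0(x)=[u_s(x)-u_s(X^x_s)]+[Y^x_s-Y^x_0]$, and apply (\ref{lip}) to
the first bracket. By stationarity,
\[
E\|u_{t+s}-u_t\|^p_{L^p_\rho}\le cs^{p/2},\qquad t\in\R,\quad0\le s\le1 .
\]
As $p/2>1$, Kolmogorov's criterion gives the continuous modification.

\underline{Uniqueness}. This is the usual energy argument for degenerate
equations (cf.\ \cite{ll}). Let $J_\varepsilon$ denote mollification in $x$.
Friedrichs' lemma (see \cite[Lemma II.1]{dl}) says that for a $C^1$ vector field
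$V$, the commutators $[J_\varepsilon,V\cdot\nabla]$ are bounded on $L^2_{\rm loc}$
uniformly in $\varepsilon\le1$, and tend strongly to $0$. Let $\sigma_k$ be the
columns of $\sigma$, $D_k=\sigma_k\cdot\nabla$ and $\beta_k=\dv\sigma_k$. Then
\[
\LL=\tfrac12\sum_k(D_k-\beta_k)D_k+V\cdot\nabla,\qquad
V=b+\tfrac12\sum_k(\beta_k\sigma_k-D_k\sigma_k).
\]
Here $\beta$ is bounded, $V$ grows at most linearly, and
$\dv V=\dv b+\frac12\sum_k\big(\beta_k^2-\operatorname{tr}[(\nabla\sigma_k)^2]\big)$
is bounded.

Let $w$ be the difference of two weak solutions, with $w_T=0$, and let
$\bar F,\bar G$ be the differences of their data. Test (\ref{weak}) with the
mollifier, apply It\^o's formula to $(J_\varepsilon w_s(x))^2$, take expectations
and integrate against $\chi\in C_c^\infty$. Commute $J_\varepsilon$ with the outer
$D_k$ and with $V\cdot\nabla$, and integrate by parts. By Friedrichs' lemma the
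errors vanish as $\varepsilon\to0$, and $DJ_\varepsilon w\to Dw$ in
$L^2_{\rm loc}$. For a.e.\ $s$ we obtain
\[
E\int w_s^2\chi\,dx=E\int_s^T\!\!\int\Big[\big(2w\bar F+|\bar G|^2-|Dw|^2\big)\chi
-w\,Dw\cdot(D\chi+2\beta\chi)-w^2\dv(\chi V)\Big]dx\,dr .
\]
This extends to $\chi=(1+|x|^2)^{-q/2}$: cut off at scale $n$ and use dominated
convergence, which applies because $\sigma$ and $V$ grow at most linearly. For
this $\chi$ we have $|D\chi|+|\dv(\chi V)|\le c\chi$. By (A.1) the integrand is
then at most
\[
\big(-(1-\alpha)|Dw|^2+c|w||Dw|+cw^2\big)\chi\le c'w^2\chi .
\]
Gronwall's lemma gives $w=0$. This proves Theorem \ref{t2}, and with it Theorem
\ref{main}. \fin

\end{document}
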